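\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Haz}{\mathcal{H}}
\newcommand{\Adj}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sunif}{\sigma_{\mathrm{uniform}}}

\title{A Short Proof of the Spectral Bound for Influence in Diffusion Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Lemonnier, Scaman and Vayatis that bounds the influence of a set of nodes in the Independent Cascade model through the spectral radius of the symmetrized hazard matrix. The original proof obtains a nonlinear system of inequalities from the FKG inequality, and then solves it by convexity arguments. We need neither stage. Deleting one node and using $e^x\geq 1+x$ gives a linear inequality for the infection probabilities, and one weighted sum of these inequalities gives the theorem. The hypotheses and the constant are unchanged. The same linear inequality yields the companion bounds for random influencers, epidemics and bond percolation.
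\end{abstract}

\section{Introduction}

A rumor, a product or a disease that starts from a few members of a network may remain local or reach a large part of the population. The \emph{Independent Cascade} (IC) model (\cite{kempe}) describes such a propagation by letting every edge transmit independently with its own probability. The expected number of nodes that are eventually reached is called the \emph{influence} of the initial set.

On the algorithmic side, this quantity is \#P-hard to compute (\cite{chen}), which makes explicit bounds valuable. Khim, Jog and Loh (\cite{khim}) obtained such bounds from weights of paths, and Abbe, Kulkarni and Lee (\cite{abbe}) from nonbacktracking walks and the FKG inequality (\cite{fkg}).

On the theoretical side, Draief, Ganesh and Massouli\'e (\cite{draief}) controlled sub-critical epidemics by the spectral radius of the network. Lemonnier, Scaman and Vayatis (\cite{lsv}, Proposition 1) then proved a bound that holds in every regime and on every finite directed network, in terms of a \emph{hazard matrix}. They later treated finite time horizons (\cite{anytime}) and positively correlated edges (\cite{lpc}), and their bound is the basis of the control algorithm of \cite{shaping}. The simplest proof of it that we know in the literature is the original one. It first uses the FKG inequality to show that the infection probabilities satisfy a nonlinear system. It then reduces this system to an implicit inequality in two unknowns, which is solved with the help of an auxiliary convex function.

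In this paper, we prove the same theorem without a correlation inequality and without a nonlinear system. The probability that a node escapes the contagion is exactly the expectation of an exponential. We replace this exponential by a tangent line, \emph{the same for all nodes}, taken at the point given by the equation in the statement. What is left is a linear inequality, which a few lines of algebra turn into the theorem.

The ingredients have precedents. Deleting the node under study is the cavity method, used for epidemics by Karrer and Newman (\cite{karrer}) and in \cite{wilkinson,abbe}, where it is followed by a correlation inequality. Writing an escape probability as the exponential of a total exposure is classical, and underlies the construction of Sellke (\cite{sellke}). Tangent lines are the usual way to prove Jensen's inequality. Testing the hazard matrix against the vector of infection probabilities is an idea of \cite{lsv}, which we keep; a similar step appears for mean-field SIS epidemics in \cite{persoons}. Our contribution is the way these are combined. The bounds themselves are due to \cite{lsv}.

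Sec.~\ref{sec:model} sets up the model. Sec.~\ref{sec:bounds} states the bounds and compares the two proofs. Sec.~\ref{sec:applications} treats epidemics and percolation, and Sec.~\ref{sec:star} checks the argument on a case of equality. Complete proofs are in the Appendix, where the main theorem occupies Lemma~\ref{lem:linear} and the proof that follows it.

\section{Information Cascades Model}\label{sec:model}

\subsection{Influence and infection dynamics}

Consider a directed network $\mathcal{G}=(\V,\mathcal{E})$ with $n$ nodes, and a set $A$ of $n_0$ \emph{influencers}, which are infected at time $0$. Each edge $(i,j)$ carries a probability $p_{ij}$, and we put $p_{ij}=0$ for $(i,j)\notin\mathcal{E}$. We write $Z_i$ for the probability that node $i$ is eventually infected, so that $Z_i=1$ on $A$. The \emph{influence} of $A$ is
\[
\sigma(A)=\sum_{i\in\V}Z_i .
\]
As in \cite{lsv}, the contagion follows one of three dynamics, in which distinct edges act independently.

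\paragraph{Discrete-time cascades.} A node $i$ infected at time $t$ has a single chance, at time $t+1$, to transmit along $(i,j)$. It succeeds with probability $p_{ij}$.

\paragraph{Continuous-time cascades.} A node $i$ infected at time $t$ transmits along $(i,j)$ with rate $f_{ij}(s)\geq0$ at time $t+s$. The horizon is infinite, and $1-p_{ij}=\exp(-\int_0^\infty f_{ij}(s)\,ds)$.

\paragraph{Random networks.} Each edge $(i,j)$ is \emph{open} with probability $p_{ij}$. The infected nodes are those that can be reached from $A$ by a directed path of open edges.

\medskip
The following standard fact (\cite{kempe,lsv}) lets us work with open edges only.

\begin{lemma}\label{lem:equivalence}
The final infected set has the same law under the three dynamics.
\end{lemma}

\subsection{The hazard matrix}

\paragraph{Definition.} The \emph{hazard matrix} $\Haz$ has entries $\Haz_{ij}=-\ln(1-p_{ij})\geq 0$, so that $(i,j)$ fails to transmit with probability $e^{-\Haz_{ij}}$. The matrix $\Haz(A)$ is obtained from $\Haz$ by setting to zero the columns indexed by $A$.

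\medskip
We write $\rho(M)$ for the spectral radius of a real square matrix $M$. The only fact from linear algebra that we need is Rayleigh's inequality: for every real vector $X$,
\begin{equation}\label{eq:rayleigh}
X^\top MX\leq\rho\Big(\frac{M+M^\top}{2}\Big)\,X^\top X .
\end{equation}

\section{Upper bounds for the influence}\label{sec:bounds}

We begin with the main theorem of \cite{lsv}, in which the set of influencers is arbitrary.

\begin{proposition}\label{prop:main}
Let $|A|=n_0<n$ and $\rho_c(A)=\rho\big(\frac{\Haz(A)+\Haz(A)^\top}{2}\big)$. If $\gamma_1$ is the smallest root in $[0,1]$ of
\begin{equation}\label{eq:gamma1}
\gamma_1-1+\exp\Big(-\rho_c(A)\gamma_1-\frac{\rho_c(A)\,n_0}{\gamma_1(n-n_0)}\Big)=0,
\end{equation}
then
\[
\sigma(A)\leq n_0+\gamma_1(n-n_0).
\]
\end{proposition}

\paragraph{Remark.} The degenerate cases are immediate. If $n_0=0$, or if the spectral radius vanishes (so that $\Haz(A)=0$), then $\sigma(A)=n_0$. If $\Haz(A)$ has an infinite entry, the radius is read as $+\infty$, the root is $1$, and the claim is $\sigma(A)\leq n$. Here and in the statements below, we may therefore assume that $n_0\geq1$ and that the radius is positive and finite. The left side of (\ref{eq:gamma1}) then tends to $-1$ at $0$ and is positive at $1$, so $\gamma_1$ exists and lies in $(0,1)$.

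\begin{corollary}\label{cor:main}
With $\rho=\rho_c(A)$, we have
\begin{itemize}
\item for $\rho<1$: \quad $\displaystyle\sigma(A)\leq n_0+\sqrt{\frac{\rho}{1-\rho}}\sqrt{n_0(n-n_0)}$;
\item for $\rho\geq1$: \quad $\displaystyle\sigma(A)\leq n-(n-n_0)\exp\Big(-\rho-\frac{2\rho}{\sqrt{4n/n_0-3}-1}\Big)$.
\end{itemize}
\end{corollary}

The second bound of \cite{lsv} concerns $\sunif$, the average of $\sigma(A)$ over all sets $A$ of $n_0$ nodes.

\begin{proposition}\label{prop:uniform}
Let $n_0<n$ and $\rho_c=\rho\big(\frac{\Haz+\Haz^\top}{2}\big)$. If $\gamma_2$ is the root in $[0,1]$ of
\begin{equation}\label{eq:gamma2}
\gamma_2-1+\exp\Big(-\rho_c\gamma_2-\frac{\rho_c\,n_0}{n-n_0}\Big)=0,
\end{equation}
then $\sunif\leq n_0+\gamma_2(n-n_0)$.
\end{proposition}

This root is unique and lies in $(0,1)$, since the left side of (\ref{eq:gamma2}) is convex, negative at $0$ and positive at $1$.

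\begin{corollary}\label{cor:uniform}
We have
\begin{itemize}
\item for $\rho_c<1$: \quad $\displaystyle\sunif\leq\frac{n_0}{1-\rho_c}$;
\item for $\rho_c\geq1$: \quad $\displaystyle\sunif\leq n-(n-n_0)\exp\Big(-\frac{\rho_c\,n}{n-n_0}\Big)$.
\end{itemize}
\end{corollary}

Both propositions come from one linear inequality (Lemma~\ref{lem:linear}): for every $i\notin A$ and every real $\ell$,
\[
1-Z_i\geq e^{-\ell}\Big(1+\ell-\sum_j\Haz_{ji}Z_j\Big).
\]
Optimizing $\ell$ separately at each node would give $Z_i\leq1-\exp(-\sum_j\Haz_{ji}Z_j)$, which is the system derived in \cite{lsv} from the FKG inequality. It is simpler not to optimize. The single value $\ell=-\ln(1-\gamma_1)$ keeps the inequalities linear and loses nothing in the final bound. The table shows what becomes of each step of the original proof.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.53\linewidth}|p{0.37\linewidth}}
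Proof in \cite{lsv} & Present proof\\
\hline
Product formula for the state of a node, monotonicity of its factors, FKG inequality & Independence, after deleting one node\\
Factorization of each term, concavity of the logarithm, Jensen's inequality with weights proportional to $Z_i$ & One tangent line\\
Rayleigh's inequality for the vector $Z$ & The same\\
Cauchy--Schwarz inequality & $(Z_i-\gamma_1)^2\geq0$\\
Implicit inequality in two unknowns, solved by contradiction with an auxiliary convex function & Not needed; the same tangent line gives the sign of one coefficient
\end{tabular}
\end{center}

\section{Application to epidemiology and percolation}\label{sec:applications}

The model enters our proofs only through the linear inequality. To transfer the bounds to another model, it is enough to check that inequality there.

\subsection{The SIR model}

In the Susceptible-Infected-Removed model, an infected node $j$ transmits at rate $\beta$ along each outgoing edge during an infectious period $T_j$. We take the $T_j$ independent with mean $1/\delta$, and we write $\Adj$ for the adjacency matrix of $\mathcal{G}$. The edges leaving $j$ are dependent, since they share $T_j$. After the tangent line has been taken, however, only the mean of $T_j$ matters.

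\begin{lemma}\label{lem:sir}
Propositions~\ref{prop:main} and~\ref{prop:uniform} hold for the SIR model with $\Haz=\frac{\beta}{\delta}\Adj$.
\end{lemma}

This is the matrix used in \cite{lsv}. For exponential periods, the later results on correlated edges in \cite{lpc} allow the smaller matrix $\ln(1+\frac\beta\delta)\Adj$. We do not reprove that extension.

\subsection{Bond percolation}

Let $\mathcal{G}$ now be undirected, with $n\geq2$. Keep each edge $\{i,j\}$ independently with probability $p_{ij}=p_{ji}$, and let $C_1$ be the size of the largest component of the resulting graph $\mathcal{G}'$. We recover Proposition 3 of \cite{lsv}, with no need to couple the undirected model to a directed one.

\begin{proposition}\label{prop:perco}
If $\gamma_3$ is the root in $[0,1]$ of
\begin{equation}\label{eq:gamma3}
\gamma_3-1+\frac{n-1}{n}\exp\Big(-\frac{n}{n-1}\rho(\Haz)\gamma_3\Big)=0,
\end{equation}
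then $\E[C_1]\leq n\sqrt{\gamma_3}$ and $\P(\mathcal{G}'\text{ is connected})\leq\gamma_3$.
\end{proposition}

\section{Application to star-shaped networks}\label{sec:star}

It was observed in \cite{lsv} that Proposition~\ref{prop:main} is attained by a star with $m\geq2$ leaves, when $A$ is the center and every edge has probability $p=1/\sqrt m$. This example explains our choice of tangent. With $h=-\ln(1-p)$, we have $\rho_c(A)=h\sqrt m/2$, $\gamma_1=p$ and $\ell=h$. Every leaf is exposed to a total hazard of exactly $h$, which is the point of tangency. Both sides of (\ref{eq:rayleigh}), for $M=\Haz(A)$ and $X=Z$, equal $h\sqrt m$. Finally, $Z_i=\gamma_1$ at every leaf. Hence the three estimates that our proof applies to $Z$ are all equalities.

\section{Conclusion}

We have proved the influence bound of \cite{lsv}, with its exact constant and in all regimes, from the independence of the edges, one tangent to the exponential and Rayleigh's inequality. Positive correlation plays no part in it, and the equation for $\gamma_1$ serves only to select the tangent.

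\newpage
\section*{APPENDIX}
\subsection*{Mathematical arguments}

Throughout, $m=n-n_0$.

\subsection*{Proof of Lemma~\ref{lem:equivalence}}

In either cascade, draw in advance the independent delays $\tau_{ij}$ between the infection of $i$ and its first transmission along $(i,j)$, with $\tau_{ij}=\infty$ if there is none. Call $(i,j)$ open when $\tau_{ij}<\infty$, which has probability $p_{ij}$. The infection time of a node is the least total delay of a path from $A$ to it. This time is finite exactly when one of these paths is open. \qed

\subsection*{Proofs of Proposition~\ref{prop:main} and Corollary~\ref{cor:main}}

We use $e^{\ell-x}\geq1+\ell-x$ in the form
\begin{equation}\label{eq:tangent}
e^{-x}\geq e^{-\ell}(1+\ell-x)\qquad(x,\ell\in\mathbb{R}).
\end{equation}

\begin{lemma}\label{lem:linear}
For every $i\notin A$ and every real $\ell$,
\[
1-Z_i\geq e^{-\ell}\Big(1+\ell-\sum_j\Haz_{ji}Z_j\Big).
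\]
\end{lemma}

\begin{proof}
Let $R_i$ be the infected set in the network with node $i$ deleted. Stopping an open path at its first visit to $i$ shows that $i$ is infected if and only if some edge from $R_i$ to $i$ is open. The edges into $i$ are independent of each other and of $R_i$. Conditioning on $R_i$ and then applying (\ref{eq:tangent}), we get
\[
1-Z_i=\E\Big[\exp\Big(-\sum_{j\in R_i}\Haz_{ji}\Big)\Big]
\geq e^{-\ell}\Big(1+\ell-\sum_j\Haz_{ji}\,\P(j\in R_i)\Big).
\]
Every node of $R_i$ is infected in the full network, so $\P(j\in R_i)\leq Z_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Write $\rho=\rho_c(A)$, $\gamma=\gamma_1$ and $q=1-\gamma$. Equation (\ref{eq:gamma1}) says that
\[
q=e^{-\ell},\qquad\text{where}\quad\ell=\rho\gamma+a\quad\text{and}\quad a=\frac{\rho n_0}{\gamma m}>0 .
\]
At $x=0$, (\ref{eq:tangent}) gives $\gamma\geq q\ell>q\rho\gamma$, so that $q\rho<1$.

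Let $S=\sum_{i\notin A}Z_i$ and $Q=\sum_{i\notin A}Z_i^2$. Lemma~\ref{lem:linear} reads $Z_i-\gamma\leq q\big(\sum_j\Haz_{ji}Z_j-\ell\big)$. Multiply by $Z_i$, sum over $i\notin A$, and apply (\ref{eq:rayleigh}):
\[
Q-\gamma S\leq q\big(Z^\top\Haz(A)Z-\ell S\big)\leq q\big(\rho(n_0+Q)-\ell S\big).
\]
Since $\rho n_0=a\gamma m$ and $\ell=\rho\gamma+a$, this rearranges to
\[
(1-q\rho)(Q-\gamma S)+qa\,(S-\gamma m)\leq0 .
\]
But $Q-\gamma S=\sum_{i\notin A}(Z_i-\gamma)^2+\gamma(S-\gamma m)$, so both terms would be positive if $S>\gamma m$. Hence $\sigma(A)=n_0+S\leq n_0+\gamma m$.
\end{proof}

The main theorem is now proved. The two corollaries and Proposition~\ref{prop:perco} are deduced essentially as in \cite{lsv}, and we include the deductions for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Keep the notation above. From $\gamma=1-e^{-\ell}\leq\ell$ we get $(1-\rho)\gamma^2\leq\rho n_0/m$, which gives the first bound. For $\rho\geq1$, put $t=\gamma m/n_0$, so that $a=\rho/t$. Then $\gamma\geq q\ell\geq(1-\gamma)/t$, that is, $t(t+1)\geq m/n_0$. Hence $2t\geq\sqrt{4n/n_0-3}-1$. The second bound follows from $\sigma(A)\leq n-me^{-\ell}$ and $\ell\leq\rho+\rho/t$.
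\end{proof}

\subsection*{Proofs of Proposition~\ref{prop:uniform} and Corollary~\ref{cor:uniform}}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Now write $\rho=\rho_c$, $\gamma=\gamma_2$ and $\ell=\rho\gamma+\rho n_0/m$, and let $q=1-\gamma=e^{-\ell}$. As before, $\gamma\geq q\ell>q\rho\gamma$ gives $q\rho<1$. For every $A$ and every $i\in\V$,
\[
1-Z_i\geq q\Big((1+\ell)\mathbf{1}_{\{i\notin A\}}-\sum_j\Haz_{ji}Z_j\Big).
\]
This is Lemma~\ref{lem:linear} when $i\notin A$, and the right side is nonpositive when $i\in A$. Let $\bar Z_i$ be the average of $Z_i$ over $A$, and let $g=(n_0+\gamma m)/n$. Since $qm/n=1-g$ and $\ell m/n=\rho g$, averaging gives
\[
\bar Z_i-g\leq q\Big(\sum_j\Haz_{ji}\bar Z_j-\rho g\Big).
\]
Multiply by $\bar Z_i$ and sum over $\V$. By (\ref{eq:rayleigh}), the quantity $W=\sum_i\bar Z_i(\bar Z_i-g)$ satisfies $W\leq q\rho W$, so $W\leq0$. As $W=\sum_i(\bar Z_i-g)^2+g(\sunif-ng)$, we conclude that $\sunif\leq ng=n_0+\gamma m$.
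\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
The inequality $\gamma\leq\ell$ gives $(1-\rho)\gamma m\leq\rho n_0$, and hence the first bound. The second follows from $\sunif\leq n-me^{-\ell}$ and $\ell\leq\rho n/m$.
\end{proof}

\subsection*{Proofs of Lemma~\ref{lem:sir} and Proposition~\ref{prop:perco}}

\begin{proof}[Proof of Lemma~\ref{lem:sir}]
Draw the periods and the transmission delays in advance. Given the periods, the edges are open independently, and an edge leaving $j$ is closed with probability $e^{-\beta T_j}$. For $i\notin A$, conditioning on the periods and on $R_i$ gives
\[
1-Z_i=\E\big[e^{-\Lambda}\big],\qquad\text{where}\quad\Lambda=\beta\sum_{j\in R_i}\Adj_{ji}T_j .
\]
The event $\{j\in R_i\}$ is determined by edges that do not leave $j$, so it is independent of $T_j$. Therefore $\E[\Lambda]\leq\frac\beta\delta\sum_j\Adj_{ji}Z_j$. By (\ref{eq:tangent}), Lemma~\ref{lem:linear} holds with $\Haz=\frac\beta\delta\Adj$, and the two propositions follow from it as above.
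\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:perco}]
The proof of Lemma~\ref{lem:linear} applies unchanged to undirected edges, because $R_i$ depends on no edge incident to $i$. So Proposition~\ref{prop:uniform} holds, and we take $n_0=1$. The identities $1-g=e^{-\ell}m/n$ and $\ell=\rho gn/m$ in its proof show that $g$ solves (\ref{eq:gamma3}). That equation has only one root in $[0,1]$, for the same reason as (\ref{eq:gamma2}), so $g=\gamma_3$. If $C_1\geq C_2\geq\cdots$ are the component sizes of $\mathcal{G}'$, then
\[
\E[C_1^2]\leq\E\Big[\sum_kC_k^2\Big]=n\,\sunif\leq n^2\gamma_3 .
\]
Both $\E[C_1]^2$ and $n^2\,\P(\mathcal{G}'\text{ is connected})$ are at most $\E[C_1^2]$, which proves the two claims.
\end{proof}

\end{document}
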